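\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\br}[3]{\langle #1\,|\,#2\,|\,#3\rangle}

\begin{document}

\title[Classification of Lax integro-differential representations]{Classification of Lax integro-differential representations and of symmetries of matrix Davey-Stewartson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all Lax pairs $[\partial_y-B-qD^{-1}r,\ \partial_t-P]=0$ formed by two matrix integro-differential operators with analytic coefficients, of arbitrary order and size. Besides the known bidirectional (2+1)-dimensional k-constrained KP hierarchy, they include a family labelled by an arbitrary matrix differential operator in $y$. We compute the commutators of the resulting flows. For the matrix Davey-Stewartson systems we prove a converse: every symmetry that is polynomial in the fields, in the independent variables and in arbitrarily nested derivatives and antiderivatives is one of these flows. This determines the full algebra of such symmetries.
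\end{abstract}
\maketitle

\section{Introduction}

Much of the theory of nonlinear integrable systems can be developed algebraically from a pair of commuting operators \cite{Dickey,ZS,March}. The basic example is the Kadomtsev-Petviashvili (KP) hierarchy. Its symmetry constraints give the k-constrained KP (k-cKP) hierarchy \cite{KSS,Cheng}, whose Lax operator has an integral part of finite rank. The (2+1)-dimensional k-cKP hierarchy \cite{SSS,LZL} pairs such an operator with a differential one. It is closely related to Melnikov's equations with self-consistent sources \cite{Mel}.

Chvartatskyi and Sydorenko \cite{CS12} allowed both operators to be integro-differential. They found pairs of orders two and three, which give matrix Davey-Stewartson (DS), modified Korteweg-de Vries (mKdV), Nizhnik and Chen-Lee-Liu systems. In \cite{CS13} they extended this to a bidirectional hierarchy with members of every order. Further extensions and their Darboux transformations were studied in \cite{CS15,CDM}. For the (1+1)-dimensional scalar k-cKP hierarchy, Aratyn, Gomes, Nissimov and Pacheva \cite{AGNP} had constructed similar flows labelled by constant matrices, and had shown that they form a loop algebra. These works verify an ansatz for the second operator and do not decide whether other choices exist. Classification problems for pairs of operators with integral parts of finite rank were raised, in the KP setting, by Orlov and Winternitz \cite{OW}.

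The situation is similar for symmetries. The point symmetries of the DS equation are known \cite{CW}. Infinite families of higher symmetries come from recursion operators \cite{SF} and from the multi-component KP hierarchy with its additional symmetries \cite{OS,KvL}. A direct construction of the scalar DS hierarchy is given in \cite{YL}. Higher symmetries in 2+1 dimensions are nonlocal, and suitable rings of nonlocal polynomials were introduced in \cite{MY,Wang}. We know of no proof that any of these families is complete, even for the scalar DS system.

Our aim is to answer both completeness questions. Theorem~\ref{T1} describes all Lax pairs of the type considered in \cite{CS12,CS13}, with no ansatz and no genericity assumption. Theorem~\ref{T2} gives the commutation relations of the source-free flows. Theorem~\ref{T3} shows that these flows exhaust the nonlocal polynomial symmetries of the matrix DS systems. In particular, every such symmetry has a Lax integro-differential representation.

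The paper is arranged in the following way. Section 2 recalls the known hierarchies and sets up the calculus of integral parts. Section 3 contains the classification of Lax pairs and some special cases. The commutation relations are derived in Section 4, and the symmetries of the DS systems are determined in Section 5. The last section discusses the scope of the results and some open problems.

\section{Extensions of the k-constrained KP hierarchy}

Let $D=\partial/\partial x$. By an integro-differential operator we mean
\[
P=P_++P_-,\qquad P_+=\sum_{i=0}^{p}v_iD^i,\qquad P_-=fD^{-1}g,
\]
where $v_i$, $f$, $g$ are matrix functions of sizes $N\times N$, $N\times n$, $n\times N$, and $p,n$ are arbitrary. We identify $P_-$ with its kernel $f(x)g(x')$ and write $P_-=f\otimes g$. Thus $fC\otimes g=f\otimes Cg$ if $C_x=0$.

Let $I$ denote integration in $x$ from a base point, which will be specified later. The operator $P$ acts on columns, and its transpose acts on rows, by
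\[
P\{h\}=\sum_i v_iD^i(h)+fI(gh),\qquad
P^\dagger\{h\}=\sum_i(-D)^i(hv_i)-I(hf)g.
\]
We also put $\partial_y^\dagger=-\partial_y$ and $\partial_t^\dagger=-\partial_t$. Integro-differential operators are closed under multiplication. If $P'_-=f'\otimes g'$, the usual rules for $D^{-1}$ (see e.g.\ \cite{CS13,AGNP}) give
\begin{equation}\label{prod}
(PP')_-=P\{f'\}\otimes g'+f\otimes P'^\dagger\{g\}.
\end{equation}
Hence
\begin{equation}\label{comm}
[P,P']_-=P\star P'_--P'\star P_-,\qquad
P\star(f'\otimes g'):=P\{f'\}\otimes g'-f'\otimes P^\dagger\{g'\}.
\end{equation}
Formula (\ref{comm}) remains true if constant multiples of $\partial_y$ and $\partial_t$ are added to $P$ and $P'$.

The k-cKP hierarchy consists of isospectral flows of $B+qD^{-1}r$, where $B$ is a differential operator of order $k$. Its (2+1)-dimensional extensions have the form
\begin{equation}\label{LM}
[L,M]=0,\qquad L=\partial_y-B-qD^{-1}r,\qquad M=\alpha\partial_t-P,\qquad\alpha\in\mathbb C.
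\end{equation}
Here $q$ is $N\times m$ and $r$ is $m\times N$. Our $r$ is the matrix $\mathcal M_0\mathbf r^\top$ of \cite{CS12}. In \cite{SSS,LZL} the operator $P$ is differential. In the bidirectional hierarchy \cite{CS13}, up to adding a polynomial in $L$ to $M$,
\begin{equation}\label{BD}
P_-=\sum_n\nu_n\sum_{i+j=n-1}L^i\{q\}\otimes(L^\dagger)^j\{r\},\qquad\nu_n\in\mathbb C.
\end{equation}

We need a more general version of (\ref{BD}). Let $\zeta$ be a symbol with $\zeta C=C\zeta-C_y$ whenever $C_x=0$, so that $\zeta$ behaves like $-\partial_y$. Consider polynomials $c=\sum_nC_n\zeta^n$ with rectangular matrix coefficients $C_n(y,t)$. Since
\[
L\{fC\}=L\{f\}C+fC_y,\qquad L^\dagger\{Cg\}=CL^\dagger\{g\}-C_yg,
\]
the formulas
\begin{equation}\label{act}
f\cdot c=\sum_nL^n\{fC_n\},\qquad c\cdot g=\sum_nC_n(L^\dagger)^n\{g\}
\end{equation}
define a right and a left action. We set
\[
\br{f}{c}{g}=\sum_n\sum_{i+j=n-1}(f\cdot C_n\zeta^i)\otimes(\zeta^j\cdot g).
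\]
This bracket does not depend on $C_0$, and $\br{f}{\zeta}{g}=f\otimes g$.

\begin{lemma}\label{L1}
For matrices of compatible sizes,
\begin{align}
L\star\br{f}{c}{g}&=(f\cdot c)\otimes g-f\otimes(c\cdot g),\label{tel}\\
\br{f}{cc'}{g}&=\br{f\cdot c}{c'}{g}+\br{f}{c}{c'\cdot g}.\label{leib}
\end{align}
\end{lemma}

\begin{proof}
The left-hand side of (\ref{tel}) is a telescoping sum. For $c'=\zeta$, formula (\ref{leib}) is immediate from the definition. For $c'=C$ of order zero it says that $\br{f}{cC}{g}=\br{f}{c}{Cg}$. This follows by induction on the order of $c$, because $c\zeta C=cC\zeta-cC_y$ gives
\[
\br{f}{c\zeta C}{g}=(f\cdot c)\otimes Cg+\br{f}{c}{C(\zeta\cdot g)-C_yg}=\br{f}{c\zeta}{Cg}.
\]
Finally, the set of $c'$ for which (\ref{leib}) holds for all $f,c,g$ is closed under sums and products.
\end{proof}

\section{Lax representations with two integro-differential operators}

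In this section we find all operators $M$ that form a Lax pair with $L$. We work on an open box in $\mathbb R^3$ or on a polydisc in $\mathbb C^3$, and take $I=\int_{x_0}^x$. Let $\K$ be the field of quotients of analytic functions of $(y,t)$. Coefficients of operators are finite $\K$-linear combinations of analytic functions of $(x,y,t)$. Let $V$ and $V'$ be the $\K$-spaces of columns and rows of length $N$ with such entries. Linear independence always refers to $\K$.

By Taylor's formula, the series $fD^{-1}g=\sum_j(-1)^jfD^j(g)D^{-j-1}$ determines the kernel $f(x)g(x')$. If the columns of $f$ are independent and the kernel vanishes, then fixing $x'$ shows that $g=0$. So integral parts are exactly the elements of $V\otimes_\K V'$. We will use the following fact from linear algebra. If the columns of $f$ are independent and the rows of $g$ are independent, then
\begin{equation}\label{lin}
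f'\otimes g=f\otimes g'\iff f'=f\Lambda,\ \ g'=\Lambda g\ \text{ for a matrix $\Lambda$ over $\K$}.
\end{equation}
After lowering $m$, we may assume that $q$ has independent columns and $r$ has independent rows.

The operators $M$ of \cite{CS12} also contain powers of $\partial_y$. This case reduces to (\ref{LM}). Indeed, every element of the algebra generated by $D$, $D^{-1}$, $\partial_y$ and matrix functions is uniquely of the form $P+\sum_{j\ge1}Z_jL^j$, with integro-differential $P$ and $Z_j$. We have
\begin{equation}\label{red}
\Bigl[L,\ \alpha\partial_t-P-\sum_{j\ge1}Z_jL^j\Bigr]=[L,\alpha\partial_t-P]-\sum_{j\ge1}[L,Z_j]L^j.
\end{equation}
The commutators on the right do not contain $\partial_y$. Hence (\ref{red}) vanishes if and only if $P$ satisfies (\ref{LM}) and each $Z_j$ satisfies (\ref{LM}) with $\alpha=0$.

\begin{theorem}\label{T1}
Let $B$ be any matrix differential operator in $D$, and let $P$ be any integro-differential operator. The Lax equation (\ref{LM}) holds if and only if the following two conditions are met.

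(i) There are matrices $c,\rho,\sigma$ over $\K[\zeta]$, matrices $\Lambda,\beta,\gamma$ over $\K$ and matrix functions $\Phi,\Psi,f,g$ such that
\begin{equation}\label{form}
P_-=\br{q}{c}{r}+\Phi\otimes\Psi+\br{q}{\rho}{g}+\br{f}{\sigma}{r},
\end{equation}
\begin{equation}\label{side}
L\{\Phi\}=\Phi\Lambda+q\beta,\qquad L^\dagger\{\Psi\}=\Lambda\Psi+\gamma r,\qquad q\cdot\rho=0,\qquad\sigma\cdot r=0.
\end{equation}

(ii) With the same data,
\begin{equation}\label{evol}
\begin{aligned}
\alpha B_t&=[L,P]_+,\\
\alpha q_t&=P\{q\}+q\cdot c-\Phi\gamma+f\cdot\sigma,\\
-\alpha r_t&=P^\dagger\{r\}+c\cdot r-\beta\Psi+\rho\cdot g.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
The equation $[L,M]_+=0$ is the first line of (\ref{evol}). By (\ref{comm}), the equation $[L,M]_-=0$ reads
\begin{equation}\label{minus}
L\star P_-=M\{q\}\otimes r-q\otimes M^\dagger\{r\}.
\end{equation}
If (i) holds, then (\ref{tel}) gives
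\begin{equation}\label{star}
L\star P_-=(q\cdot c-\Phi\gamma+f\cdot\sigma)\otimes r-q\otimes(c\cdot r-\beta\Psi+\rho\cdot g).
\end{equation}
So (i) and (ii) imply the Lax equation.

Conversely, assume (\ref{minus}). Let $\mathcal Q\subset V$ be spanned by the columns of $q$, and $\widehat{\mathcal Q}$ by the columns of all $L^j\{q\}$, $j\ge0$. Define $\mathcal R\subset\widehat{\mathcal R}\subset V'$ in the same way from $r$ and $L^\dagger$. Call $T\in V\otimes V'$ \emph{admissible} if
\[
L\star T\in\mathcal Q\otimes V'+V\otimes\mathcal R.
\]
By (\ref{minus}), $P_-$ is admissible.

\emph{Step 1.} The maps $L$ and $L^\dagger$ descend to $V/\widehat{\mathcal Q}$ and $V'/\widehat{\mathcal R}$. Write the image of $P_-$ in the tensor product of these quotients as $\bar\Phi\otimes\bar\Psi$, with independent columns and independent rows. Admissibility gives $L\{\bar\Phi\}\otimes\bar\Psi=\bar\Phi\otimes L^\dagger\{\bar\Psi\}$. By (\ref{lin}), $L\{\bar\Phi\}=\bar\Phi\Lambda$ and $L^\dagger\{\bar\Psi\}=\Lambda\bar\Psi$ for some $\Lambda$.

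Any lift $\Phi$ of $\bar\Phi$ therefore satisfies $\Phi\cdot(\zeta-\Lambda)=q\cdot b$ for a matrix $b$ over $\K[\zeta]$. Divide with remainder: $b=b'(\zeta-\Lambda)+\beta$, with $\beta$ over $\K$. The lift $\Phi-q\cdot b'$ satisfies the first equation in (\ref{side}). Left division gives a lift of $\bar\Psi$ that satisfies the second. With these lifts,
\[
T:=P_--\Phi\otimes\Psi
\]
is admissible and lies in $\widehat{\mathcal Q}\otimes V'+V\otimes\widehat{\mathcal R}$.

\emph{Step 2.} By (\ref{leib}),
\begin{align*}
(q\cdot b)\otimes h&=\br{q}{b\zeta}{h}-\br{q}{b}{\zeta\cdot h},\\
h\otimes(b\cdot r)&=\br{h}{\zeta b}{r}-\br{h\cdot\zeta}{b}{r}.
\end{align*}
Collecting terms into block matrices, we get $T=\br{q}{\rho}{g}+\br{f}{\sigma}{r}$ for some $\rho,\sigma,f,g$.

Write $g=Cg_1+b\cdot r$, where $C$ is over $\K$ and the rows of $g_1$ are independent modulo $\widehat{\mathcal R}$. Then
\[
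\br{q}{\rho}{g}=\br{q}{\rho C}{g_1}+\br{q}{\rho b}{r}-\br{q\cdot\rho}{b}{r},
\]
and the last two terms can be absorbed into $\br{f}{\sigma}{r}$. Next write the new $f$ as $f_1C'+qC''$, with the columns of $f_1$ independent modulo $\mathcal Q$. After renaming, we obtain
\[
T=\br{q}{c}{r}+\br{q}{\rho}{g}+\br{f}{\sigma}{r},
\]
where the rows of $g$ are independent modulo $\widehat{\mathcal R}$ and the columns of $f$ are independent modulo $\mathcal Q$.

\emph{Step 3.} By (\ref{tel}), admissibility of $T$ means that
\[
(q\cdot\rho)\otimes g=f\otimes(\sigma\cdot r)\quad\text{in }(V/\mathcal Q)\otimes(V'/\mathcal R).
\]
Reducing the second factor modulo $\widehat{\mathcal R}$ kills the right-hand side. Hence $q\cdot\rho=qC$ with $C$ over $\K$. So the left-hand side vanishes, and therefore $\sigma\cdot r=C'r$ with $C'$ over $\K$. Replacing $\rho,\sigma$ by $\rho-C,\sigma-C'$ does not change the brackets. This proves (i).

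Finally, compare (\ref{minus}) with (\ref{star}). By (\ref{lin}), the last two lines of (\ref{evol}) hold up to additional terms $qC_0$ and $C_0r$, with one matrix $C_0$ over $\K$. Replacing $c$ by $c+C_0$ absorbs them and leaves (\ref{form}) unchanged.
\end{proof}

\begin{remark}
With $\Theta=I(r\Phi)+\beta$, the first equation in (\ref{side}) becomes $\Phi_y=B\{\Phi\}+q\Theta+\Phi\Lambda$, $\Theta_x=r\Phi$. So $\Phi\otimes\Psi$ is a self-consistent source built from eigenfunctions. The last two terms of (\ref{form}) vanish unless the columns of the $L^j\{q\}$, or the rows of the $(L^\dagger)^j\{r\}$, are linearly dependent. Apart from sources and this degeneracy, every Lax pair has $P_-=\br{q}{c}{r}$.
\end{remark}

We list some special cases with $P_-=\br{q}{c}{r}$. Put $J=I(rq)$.

\begin{enumerate}
\item $c=\sum_n\nu_n\zeta^n$ with $\nu_n\in\mathbb C$. This is the bidirectional hierarchy (\ref{BD}).

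\item $B=0$, $P_+=\kappa_1(D^2-2S_1)$, $c=\kappa_2\zeta^2$, $\alpha=1$, with $\kappa_1,\kappa_2\in\mathbb C$. Then
\[
P_-=\kappa_2(q_y-qJ)\otimes r+\kappa_2\,q\otimes(Jr-r_y).
\]
With $S_2=J_y$, the system (\ref{evol}) gives the matrix DS system
\begin{equation}\label{DS}
\begin{aligned}
q_t&=\kappa_1q_{xx}+\kappa_2q_{yy}-2\kappa_1S_1q-2\kappa_2qS_2,&\qquad S_{1y}&=(qr)_x,\\
-r_t&=\kappa_1r_{xx}+\kappa_2r_{yy}-2\kappa_1rS_1-2\kappa_2S_2r,&S_{2x}&=(rq)_y.
\end{aligned}
\end{equation}
Here $M-\kappa_2L^2$ is the second-order operator of \cite{CS12}. As shown in \cite{CS13}, the third-order pair for the mKdV and Nizhnik systems arises in the same way from $c$ proportional to $\zeta^3$.

\item $B=D^2+u$, $P_+=0$, $c=C\zeta$, where $C(y,t)$ is any $m\times m$ matrix. We obtain a generalization of the Yajima-Oikawa system,
\begin{equation}\label{YO}
\begin{aligned}
\alpha q_t&=(qC)_y-(q_{xx}+uq)C+q[C,J],&\qquad\alpha u_t&=-2(qCr)_x,\\
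\alpha r_t&=C(r_y+r_{xx}+ru)-[C,J]r,&J_x&=rq.
\end{aligned}
\end{equation}
The ansatz (\ref{BD}) allows only constant scalar $C$, for which the nonlocal terms disappear.
\end{enumerate}

\begin{remark}
The Chen-Lee-Liu operator of \cite{CS12} is $\partial_y-qD^{-1}rD=\partial_y-qr+qD^{-1}r_x$. It has the form (\ref{LM}), so Theorem~\ref{T1} also covers the modified hierarchies.
\end{remark}

\section{Commutation relations for the flows}

In this section we fix all integration constants, so that the source-free equations (\ref{evol}) become vector fields. Put $\Pi(x,y)=(-\infty,x]\times(-\infty,y]$. Let $\J$ be the space of smooth complex functions on $\mathbb R^2$ for which all seminorms
\[
\sup_{\Pi(l,l)}(1+|x|+|y|)^n|\partial_x^i\partial_y^jh|,\qquad l,n,i,j\ge0,
\]
are finite. It is closed under products and under multiplication by polynomials. On $\J$ the operators $D$ and $\partial_y$ have the two-sided inverses $I=\int_{-\infty}^x$ and $\int_{-\infty}^y$. Consequently
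\begin{equation}\label{rep}
(PP')\{h\}=P\{P'\{h\}\},\qquad(PP')^\dagger\{h\}=P'^\dagger\{P^\dagger\{h\}\}
\end{equation}
for all $h$ that decrease rapidly, with their derivatives, as $x\to-\infty$. Integral parts are still understood as kernels, and Section 2 applies unchanged.

Let $L_0=\partial_y$ if $k=0$, and $L_0=\partial_y-D^k$ if $k\ge2$. (The case $k=1$ reduces to $k=0$ by a linear change of variables.) We consider
\begin{equation}\label{phase}
L=L_0-\sum_{j=0}^{k-2}u_jD^j-qD^{-1}r,
\end{equation}
where the entries of $u_j,q,r$ lie in $\J$.

There is a unique formal series $W=1+\sum_{j\ge1}w_jD^{-j}$, with the entries of $w_j$ in $\J$, such that $LW=WL_0$. Indeed, this equation expresses $w_{j,y}$ (if $k=0$) or $kw_{j,x}$ (if $k\ge2$) through the fields and the $w_i$ with $i<j$. The same recursion shows that
\begin{equation}\label{uniq}
LE=EL_0\ \Longrightarrow\ E=0
\end{equation}
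for a series $E$ of negative order with coefficients in $\J$.

Let $\mathfrak a$ be the algebra of $N\times N$ differential operators in $D$ that commute with $L_0$ and have coefficients polynomial in $x,y$. For $k=0$ it is $\Mat_N\mathbb C[x,D]$. For $k\ge2$ it contains the constant matrices, $D$ and $x+kyD^{k-1}$. Let $\mathfrak c=\Mat_m\mathbb C[y,\zeta]$. For $a\in\mathfrak a$ and $c\in\mathfrak c$ we define an operator $P=P_{a,c}$ and a vector field $\delta=\delta_{a,c}$ by
\begin{equation}\label{flow}
\begin{gathered}
P=(WaW^{-1})_++\br{q}{c}{r},\\
\delta B=[L,P]_+,\qquad\delta q=P\{q\}+q\cdot c,\qquad\delta r=-P^\dagger\{r\}-c\cdot r.
\end{gathered}
\end{equation}
The series $Y=P-WaW^{-1}$ has negative order and coefficients in $\J$. Hence $[L,P]_+=[L,Y]_+$ has order at most $k-2$, and $\delta$ preserves the form (\ref{phase}). By (\ref{comm}) and (\ref{tel}), $\delta L=[P,L]$. We regard vector fields as derivations acting on expressions in the fields.

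\begin{theorem}\label{T2}
For all $a,a'\in\mathfrak a$ and $c,c'\in\mathfrak c$,
\[
[\delta_{a,c},\delta_{a',c'}]=\delta_{[a',a],\,[c,c']}.
\]
In particular, the flows $\delta_{D^n,\zeta^l}$ of the bidirectional hierarchy commute.
\end{theorem}

\begin{proof}
Primes refer to the pair $(a',c')$, and we put $P''=P_{[a',a],[c,c']}$. We first show that
\begin{equation}\label{zc}
\delta P'-\delta'P-[P,P']=P''.
\end{equation}

Since $\delta L=[Y,L]$, the series $E=\delta W-YW$ satisfies $LE=EL_0$. By (\ref{uniq}), $\delta W=YW$. Put $A=WaW^{-1}$ and $A'=Wa'W^{-1}$. Then $\delta A'=[Y,A']$ and $\delta'A=[Y',A]$. As $P=A+Y$, $P'=A'+Y'$ and $[Y,Y']_+=0$, we get
\[
(\delta P'-\delta'P)_+=([Y,A']+[A,Y'])_+=[P,P']_++[A',A]_+.
\]
This is the differential part of (\ref{zc}).

By (\ref{rep}) and $\delta L=[P,L]$, the operator $\delta-P$ commutes with $L$, and $\delta+P^\dagger$ commutes with $L^\dagger$. Hence, for $b\in\mathfrak c$,
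\begin{equation}\label{cov}
(\delta-P)\{q\cdot b\}=q\cdot cb,\qquad(\delta+P^\dagger)\{b\cdot r\}=-bc\cdot r.
\end{equation}
It follows that
\[
\delta P'_-=P\star P'_-+\br{q\cdot c}{c'}{r}-\br{q}{c'}{c\cdot r}.
\]
Subtract the same formula with the two flows interchanged, and use (\ref{comm}) and (\ref{leib}). The result is
\[
(\delta P'-\delta'P-[P,P'])_-=\br{q}{cc'}{r}-\br{q}{c'c}{r},
\]
which completes the proof of (\ref{zc}).

By (\ref{zc}) and the Jacobi identity, $[\delta,\delta']L=[P'',L]$. This gives the required action on $B$. Formula (\ref{zc}) also gives
\[
[\delta-P,\delta'-P']=[\delta,\delta']-P'',\qquad
[\delta+P^\dagger,\delta'+P'^\dagger]=[\delta,\delta']+P''^\dagger.
\]
By (\ref{cov}), the first operator sends $q$ to $q\cdot[c,c']$, and the second sends $r$ to $-[c,c']\cdot r$.
\end{proof}

\begin{remark}
The two halves of this proof follow the computations of \cite{OS} and \cite{AGNP}, respectively. Formula (\ref{leib}) allows the constant matrices of \cite{AGNP} to be replaced by arbitrary matrix differential operators in $y$.
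\end{remark}

\section{Symmetries of matrix Davey-Stewartson systems}

In this section $k=0$. The system (\ref{DS}) is understood with $S_1=\partial_y^{-1}(qr)_x$ and $S_2=D^{-1}(rq)_y$ in $\J$. It then reads $(q,r)_t=\mathcal K$, where $\mathcal K=\delta_{\kappa_1D^2,\,\kappa_2\zeta^2}$.

A \emph{nonlocal polynomial} is an expression obtained from the entries of $q$ and $r$ by finitely many of the following operations: sums, products, multiplication by polynomials in $x,y,t$, and application of $D^{\pm1}$ and $\partial_y^{\pm1}$. It defines a continuous polynomial map on $\J$, and its values on a quadrant $\Pi$ depend only on the values of $q,r$ on $\Pi$. Expressions that define the same map are identified. This class contains the quasi-local polynomials of \cite{MY,Wang}.

A \emph{symmetry} is a pair $X=(X^q,X^r)$ of matrices of nonlocal polynomials such that
\[
X_t+X'[\mathcal K]=\mathcal K'[X].
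\]
From now on a prime on a map denotes its Fr\'echet derivative.

\begin{theorem}\label{T3}
Let $N,m\ge1$ and $(\kappa_1,\kappa_2)\ne(0,0)$. The symmetries of (\ref{DS}) are exactly the vector fields $\delta_{a,c}$ with
\begin{equation}\label{ac}
a=a_0(x+2\kappa_1tD,\,D),\qquad c=c_0(y+2\kappa_2t\zeta,\,\zeta),
\end{equation}
where $a_0\in\Mat_N\mathbb C[x,D]$ and $c_0\in\Mat_m\mathbb C[y,\zeta]$. The pair $(a_0,c_0)$ is unique up to adding $(\nu,-\nu)$ with $\nu\in\mathbb C$. Thus the Lie algebra of symmetries is
\[
\bigl(\Mat_N\mathbb C[x,D]^{\rm op}\oplus\Mat_m\mathbb C[y,\zeta]\bigr)\big/\,\mathbb C\,(1,-1).
\]
\end{theorem}

The idea of the proof is that every symmetry acts linearly on the dressing data. We then evaluate it on data for which $q$ and $r$ stay bounded while the tau-function tends to zero exponentially. A nonlocal polynomial grows at most polynomially there, and this restricts the linear action.

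We begin with the dressing. Formulas of this type are classical for the DS equation \cite{ZS,FS}, see also \cite{CS13}. We need them for all flows and with our normalization, so we include a proof.

Let $\varphi(x)$, $\psi(x)$, $\xi(y)$, $\eta(y)$ be smooth matrices of sizes $N\times n$, $\tilde n\times N$, $n\times m$, $m\times\tilde n$, decreasing rapidly at $-\infty$ with all derivatives. On a quadrant where the inverses below exist, put
\begin{equation}\label{gram}
\begin{gathered}
F=\int_{-\infty}^x\psi\varphi,\quad G=\int_{-\infty}^y\xi\eta,\quad R=(1-GF)^{-1},\quad\tilde R=(1-FG)^{-1},\\
q=\varphi R\xi,\qquad r=\eta\tilde R\psi.
\end{gathered}
\end{equation}
We write $\circ$ for the actions (\ref{act}) with $L$ replaced by $\partial_y$.

\begin{proposition}\label{P1}
The variation
\[
\delta\varphi=a\{\varphi\},\qquad\delta\psi=-a^\dagger\{\psi\},\qquad\delta\xi=\xi\circ c,\qquad\delta\eta=-c\circ\eta
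\]
induces the variation $\delta_{a,c}$ of $(q,r)$.
\end{proposition}

\begin{proof}
We have $FR=\tilde RF$ and $RG=G\tilde R$. Differentiation gives
\[
(FR)_x=\tilde R\psi\varphi R,\quad(RG)_y=R\xi\eta\tilde R,\quad R_y=R\xi\eta FR,\quad\tilde R_y=FR\xi\eta\tilde R.
\]
By linearity we may treat $a$ and $c$ separately.

Let $a=0$. Since $I(\tilde R\psi\varphi R)=FR$, for $h=h(y)$ we find
\[
L\{\varphi Rh\}=\varphi Rh_y,\qquad L^\dagger\{h\tilde R\psi\}=-h_y\tilde R\psi.
\]
Hence $q\cdot c=\varphi R\,\delta\xi$, $c\cdot r=-\delta\eta\,\tilde R\psi$ and $P=\varphi R\,\Gamma\otimes\tilde R\psi$, where
\[
\Gamma=\sum_l\sum_{i+j=l-1}(\xi\circ C_l\zeta^i)(\zeta^j\circ\eta).
\]
The sum $\Gamma_y$ telescopes to $\delta(\xi\eta)$, so $\Gamma=\delta G$. Therefore
\[
P\{q\}=\varphi R\Gamma FR\xi=\varphi\,\delta R\,\xi,\qquad
-P^\dagger\{r\}=\eta\tilde RF\Gamma\tilde R\psi=\eta\,\delta\tilde R\,\psi,
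\]
and (\ref{flow}) follows.

Let $c=0$. Consider $W=1+\varphi RG\otimes\psi$ and $\tilde W=1-\varphi\otimes G\tilde R\psi$. They satisfy $W\{\varphi\}=\varphi R$ and $\tilde W^\dagger\{\psi\}=\tilde R\psi$. By (\ref{prod}), $W\tilde W=\tilde WW=1$ and
\[
W_y\tilde W=q\eta\tilde R(1-FG)\otimes\tilde R\psi=q\otimes r.
\]
So $W$ is the dressing operator of Section 4, and $P=(Wa\tilde W)_+$.

The operator $E=\delta W+Wa-PW$ has no differential part. By (\ref{prod}),
\[
E=hG\otimes\psi,\qquad h=\delta(\varphi R)-P\{\varphi R\}.
\]
Thus $E\{\varphi\}=hGF$. On the other hand, (\ref{rep}) gives $E\{\varphi\}=\delta(W\{\varphi\})-P\{W\{\varphi\}\}=h$. Hence $h=0$, so $E=0$ and $\delta q=P\{q\}$. From $E=0$ we get $\delta\tilde W=a\tilde W-\tilde WP$. Since $r=\eta\tilde W^\dagger\{\psi\}$, this gives $\delta r=-P^\dagger\{r\}$.
\end{proof}

Put $s=\varphi\xi$ and $\tilde s=\eta\psi$. Expanding $R$ and $\tilde R$ in geometric series, we can write (\ref{gram}) in terms of $s$ and $\tilde s$ alone:
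\[
q=s+\iint_{\Pi(x,y)}s(x,y')\,\tilde s(x',y')\,s(x',y)\,dx'dy'+\cdots,\qquad r=\tilde s+\cdots.
\]
Each homogeneous term is defined and continuous for arbitrary $s,\tilde s$ with entries in $\J$. We denote this formal series by $(q,r)=\G(s,\tilde s)$.

The exponentials $e^{\lambda x+\mu y}$ with $\operatorname{Re}\lambda,\operatorname{Re}\mu>0$ span a dense subspace of $\J$. Indeed, $C_c^\infty$ is dense, and Fourier inversion for $e^{-x-y}h$ writes each $h\in C_c^\infty$ as an integral of such exponentials that converges in every seminorm. In particular, data of the form $(\varphi\xi,\eta\psi)$ are dense. Apply Proposition~\ref{P1} to small multiples of such data and compare Taylor coefficients. This gives the identity of formal series
\begin{equation}\label{conj}
\delta_{a,c}(\G)=\G'[\ell_{a,c}],\qquad
\ell_{a,c}(s,\tilde s)=\bigl(a\{s\}+s\circ c,\ -a^\dagger\{\tilde s\}-c\circ\tilde s\bigr).
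\end{equation}
Here $\ell_{a,c}$ is the linear part of $\delta_{a,c}$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $X$ be a symmetry and let $X_1$ be its linear part.

\emph{Step 1: $X$ acts linearly on the data.} We claim that
\begin{equation}\label{Xlin}
X(\G)=\G'[X_1],\qquad X_1(s,\tilde s)=(\Omega s,\tilde\Omega\tilde s)
\end{equation}
for some linear operators $\Omega$, $\tilde\Omega$. We use a non-resonance argument of a standard kind, cf.\ \cite{ZSch}.

Put $\omega(\lambda,\mu)=\kappa_1\lambda^2+\kappa_2\mu^2$. The linear part of (\ref{DS}) is
\begin{equation}\label{free}
s_t=\omega(D,\partial_y)s,\qquad\tilde s_t=-\omega(D,\partial_y)\tilde s.
\end{equation}
Label the two components by $\epsilon=1$ and $\epsilon=-1$. An elementary solution has a single nonzero component, equal to a constant matrix times $e^{\lambda x+\mu y+\epsilon\omega(\lambda,\mu)t}$ with $\operatorname{Re}\lambda,\operatorname{Re}\mu>0$.

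Consider an $n$-linear map built from $X$ and $\G$ that sends solutions of (\ref{free}) to solutions. Its value on elementary solutions with parameters $(\lambda_i,\mu_i,\epsilon_i)$ is a polynomial in $x,y,t$ times the product of the exponentials. Substitute this value in (\ref{free}). In the component $\epsilon$, the highest-degree part of the polynomial is annihilated by the number
\[
\epsilon\,\omega\Bigl(\sum_i\lambda_i,\sum_i\mu_i\Bigr)-\sum_i\epsilon_i\,\omega(\lambda_i,\mu_i).
\]
For $n\ge2$ this expression contains $2\epsilon(\kappa_1\lambda_1\lambda_2+\kappa_2\mu_1\mu_2)$. So it vanishes identically only if $n=1$ and $\epsilon=\epsilon_1$. In all other cases the component vanishes for generic parameters, and then identically by continuity and density.

The map $X_1$ sends solutions of (\ref{free}) to solutions. Hence it does not mix $s$ and $\tilde s$. Now let $w$ solve (\ref{free}). By (\ref{conj}), $\G(w)$ solves (\ref{DS}) as a formal series. Both $X(\G(w))$ and $\G'(w)[X_1w]$ solve the linearization of (\ref{DS}) at $\G(w)$. The series $X(\G)-\G'[X_1]$ has no linear term. If it were nonzero, its lowest homogeneous term would send solutions of (\ref{free}) to solutions. After polarization this contradicts the previous paragraph, and (\ref{Xlin}) is proved.

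In Steps 2--4 the time $t$ is fixed.

\emph{Step 2: a trace identity.} Let $\tau=\det(1-GF)$. Then $-\partial_x\log\tau=\tr(RG\psi\varphi)$, and so $-\partial_x\partial_y\log\tau=\tr(qr)$. With $\Pi=\Pi(x,y)$ we obtain
\[
\iint_\Pi\tr(qr)=\sum_{j\ge1}\frac1j\tr(GF)^j.
\]
Here $\tr(GF)^j$ is the integral over $\Pi^j$ of
\[
\tr\bigl[s(x_1,y_1)\tilde s(x_2,y_1)s(x_2,y_2)\cdots s(x_j,y_j)\tilde s(x_1,y_j)\bigr].
\]
In this form the identity holds, by density, for $(q,r)=\G(s,\tilde s)$ with arbitrary data. Differentiate it in the direction $X_1$, use (\ref{Xlin}), and evaluate at $s=\varphi\xi$, $\tilde s=\eta\psi$:
\begin{multline}\label{trace}
\iint_\Pi\tr(X^qr+qX^r)=\iint_\Pi\tr\Bigl[(\Omega s)(x',y')\,\eta(y')\,\tilde R(x,y)\,\psi(x')\\
+(\tilde\Omega\tilde s)(x',y')\,\varphi(x')\,R(x,y)\,\xi(y')\Bigr]dx'dy'.
\end{multline}
So far this is an identity of formal series. Suppose that the spectral radius of $GF$ is at most $\theta<1$ on $\Pi$, and multiply $s,\tilde s$ by a parameter $z$. Both sides are then holomorphic for $\theta|z|^2<1$ and have the same Taylor series. Hence in this case (\ref{trace}) is a true equality, with $q,r$ given by (\ref{gram}).

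\emph{Step 3: test data.} Let $^*$ denote Hermitian conjugation. Choose a smooth column $\varphi_1(x)$ and a smooth row $\xi_1(y)$, both of unit $L^2$ norm. We require that they vanish near $-\infty$, and that near $+\infty$ they are nonzero constant vectors times $e^{-x}$ and $e^{-y}$, respectively. Choose also a column $\varphi_2$ and a row $\xi_2$ in $C_c^\infty$ with
\begin{equation}\label{orth}
\int\varphi_1^*\varphi_2\,dx=0,\qquad\int\xi_2\xi_1^*\,dy=0.
\end{equation}
In (\ref{gram}) take $n=2$, $\tilde n=1$ and
\[
\varphi=(\varphi_1,\varphi_2),\qquad\xi=\begin{pmatrix}\xi_1\\\xi_2\end{pmatrix},\qquad\psi=\varphi_1^*,\qquad\eta=\xi_1^*.
\]
Then $F=(F_1,F_2)$, $G=(G_1,G_2)^\top$ and
\[
\tau=1-F_1G_1-F_2G_2,\qquad\tilde R=1/\tau,\qquad R=1+GF/\tau.
\]
The functions $F_1,G_1$ are nondecreasing with values in $[0,1)$. By (\ref{orth}), $F_2$ and $G_2$ have compact support. So if $\xi_2$ is small enough, $\sup_\Pi|FG|<1$ on every quadrant, and (\ref{trace}) holds for all $x,y$.

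We claim that all derivatives of $q$ and $r$ are bounded on $\mathbb R^2$. Outside a compact set,
\[
q=r^*=\varphi_1\xi_1/\tau_1,\qquad\tau_1=1-F_1G_1\ge\max(1-F_1,\,1-G_1).
\]
Each derivative of $\varphi_1$ is $O(\sqrt{1-F_1})$, and each derivative of $F_1$ of positive order is $O(1-F_1)$. The same holds for $\xi_1$ and $G_1$. Thus each derivative of $1/\tau_1$ is $O(1/\tau_1)$. So each derivative of $q$ is $O\bigl(\sqrt{(1-F_1)(1-G_1)}/\tau_1\bigr)=O(1)$, as claimed.

Moreover, $q$ and $r$ vanish when $x$ or $y$ is less than some constant. Smooth functions with this support property and with polynomially bounded derivatives are preserved by all operations that define nonlocal polynomials. Therefore the left-hand side of (\ref{trace}) grows at most polynomially. So do $\Omega s$ and $\tilde\Omega\tilde s$.

For large $x$ and $y$ we have $R=\operatorname{diag}(1/\tau,1)$, and the right-hand side of (\ref{trace}) equals
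\[
\frac1\tau\iint_\Pi\bigl[\varphi_1^*(\Omega s)\xi_1^*+\xi_1(\tilde\Omega\tilde s)\varphi_1\bigr]+\text{const}.
\]
On the diagonal $y=x$ we have $\tau=O(e^{-2x})$. Multiply (\ref{trace}) by $\tau$ and let $x=y\to+\infty$. We find that the last integral, taken over $\mathbb R^2$, is zero. Here $s=\varphi_1\xi_1+\varphi_2\xi_2$, and $\xi_2=0$ is allowed. Hence
\begin{gather}
\iint\varphi_1^*\,\Omega(\varphi_2\xi_2)\,\xi_1^*=0,\label{A}\\
\iint\bigl[\varphi_1^*\,\Omega(\varphi_1\xi_1)\,\xi_1^*+\xi_1\,\tilde\Omega(\xi_1^*\varphi_1^*)\,\varphi_1\bigr]=0.\label{B}
\end{gather}
By homogeneity, the normalization and the smallness condition can be dropped. The identities also hold for $\varphi_1,\xi_1\in C_c^\infty$ satisfying (\ref{orth}). To see this, add exponential tails to the right of all supports and let their amplitudes tend to zero.

\emph{Step 4: the form of $X_1$.} Operations in $x$ commute with operations in $y$. So, for a column $\varphi(x)$ and a row $\xi(y)$, we can write
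\[
\Omega(\varphi\xi)=a(\varphi)\,\xi+\varphi\,b(\xi)+\sum_{i=1}^pa_i(\varphi)\,b_i(\xi).
\]
Here $a,a_i$ and $b,b_i$ are matrix integro-differential operators with polynomial coefficients, in $x$ and in $y$ respectively. We may assume that $1,a_1,\dots,a_p$ are linearly independent over $\mathbb C$, and likewise $1,b_1,\dots,b_p$.

Suppose that a linear operator $e$ satisfies $\int\varphi_1^*e(\varphi_2)=0$ for all orthogonal $\varphi_1,\varphi_2\in C_c^\infty$. Then $e(\varphi_2)\in\mathbb C\varphi_2$ for every $\varphi_2$, so $e$ is a scalar. By (\ref{A}) this applies to
\[
e=\sum_i\Bigl(\int b_i(\xi_2)\xi_1^*\Bigr)a_i
\]
for any orthogonal $\xi_1,\xi_2$. Hence all these integrals vanish. By the same argument each $b_i$ is then a scalar, which forces $p=0$.

The left-hand side of (\ref{B}) is the diagonal value of a sesquilinear form in $\varphi_1$, and also in $\xi_1$. Polarization gives
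\begin{equation}\label{adj}
\iint\bigl[\psi\,\Omega(\varphi\xi)\,\eta+\xi\,\tilde\Omega(\eta\psi)\,\varphi\bigr]=0
\end{equation}
for all columns $\varphi,\eta$ and rows $\psi,\xi$ in $C_c^\infty$. Let the support of $\psi$ lie to the right of the support of $\varphi$. The second term then vanishes, because $\tilde\Omega$ integrates only from $-\infty$. Hence $\int\psi\,a(\varphi)=0$ for all such pairs. So the kernel of the integral part of $a$ vanishes, and $a\in\mathfrak a$. In the same way $b$ is a differential operator, that is, $b(\xi)=\xi\circ c$ with $c\in\mathfrak c$.

Integration by parts in (\ref{adj}) now gives $\tilde\Omega\tilde s=-a^\dagger\{\tilde s\}-c\circ\tilde s$. Thus $X_1=\ell_{a,c}$. By (\ref{conj}) and (\ref{Xlin}), $X(\G)=\delta_{a,c}(\G)$. Since $\G$ is the identity plus higher-order terms, $X=\delta_{a,c}$.

\emph{Step 5: dependence on time.} By (\ref{conj}), $\delta_{a,c}=0$ if and only if $\ell_{a,c}=0$. This means that $a=-c\in\mathbb C$. As $X_1$ is polynomial in $t$, we can choose $a$ and $c$ polynomial in $t$. By Theorem~\ref{T2}, $\delta_{a,c}$ is a symmetry if and only if
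\[
a_t=[\kappa_1D^2,a]+\nu(t),\qquad c_t=[c,\kappa_2\zeta^2]-\nu(t)
\]
for a scalar polynomial $\nu$. Replacing $(a,c)$ by $(a-\int\nu\,dt,\ c+\int\nu\,dt)$ removes $\nu$. Since $[D^2,x]=2D$ and $[y,\zeta^2]=2\zeta$, the solutions are exactly (\ref{ac}). Each $\delta_{a,c}$ is a nonlocal polynomial by construction, so all these vector fields are symmetries. Their bracket is given by Theorem~\ref{T2}.
\end{proof}

Let us note two special cases.
\begin{enumerate}
\item The symmetries without explicit dependence on $x,y,t$ are the $\delta_{a,c}$ with $a\in\Mat_N\mathbb C[D]$ and $c\in\Mat_m\mathbb C[\zeta]$. Indeed, their linear parts commute with translations.
\item For $N=m=1$ these symmetries are spanned by the commuting flows $\delta_{D^n,0}$ and $\delta_{0,\zeta^n}$. So the scalar DS hierarchy is complete. For example, no symmetry has $q_{xy}$ or $D^{-1}q$ as the linear part of $X^q$.
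\end{enumerate}

\section{Conclusions}

We have shown that the Lax pairs of \cite{CS12,CS13} belong to a family labelled by an arbitrary matrix differential operator in $y$. Apart from self-consistent sources and explicit degenerate terms, there are no other pairs with analytic coefficients. For the operators (\ref{phase}), the flows (\ref{flow}) represent a direct sum of two Lie algebras of matrix differential operators. For the matrix DS systems, including the DS-III cases $\kappa_1\kappa_2=0$, they give all nonlocal polynomial symmetries.

Theorem~\ref{T3} concerns the unreduced system for $(q,r)$ with antiderivatives normalized at $-\infty$. Transformations that change the integration constants in $S_1$ and $S_2$ lie outside this setting. Examples are the general point symmetries of \cite{CW}, which contain arbitrary functions of $t$.

We have not proved an analogue of Theorem~\ref{T3} for $k\ge2$, that is, for the Yajima-Oikawa and Melnikov hierarchies. Another open case is the third-order mKdV flow, where Step 1 no longer excludes linear terms that mix $q$ and $r$. It would also be interesting to study localized solutions of (\ref{YO}) with a non-scalar matrix $C$.

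\end{document}
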